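\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Robust Voronoi Partitions and the Fourth-Root Threshold for Nearest Neighbor Search Without Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy search and beam search on a graph over $n$ points $X\subseteq\R^d$ steer by asking which of two data points is closer to the query. Conroy, Daneshvaramoli, Musco, Musco and Spalding-Jamieson showed that $O(d\log n)$ such questions locate any query that belongs to $X$, and asked what is possible for queries outside $X$. We show that the answer changes at approximation factor $d^{1/4}$.

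Below roughly $(d/\log n)^{1/4}$, every such search, on every graph, must evaluate half of the dataset in the worst case. In particular, a constant factor requires linear time already in dimension $O(\log n)$. At approximation $O(d^{1/4}\sqrt{\log n})$, every dataset with $d=n^{o(1)}$ has a sparse graph, with no added vertices, on which opportunistic greedy search takes $o(n)$ distance evaluations. If the size of the index is unrestricted, the threshold is exact: $\poly(d,\log n)$ comparisons achieve approximation $c$ if and only if $c=\Omega(d^{1/4})$. These upper bounds assume nothing about the data. They rest on versions of balanced Voronoi partitions and self-approaching sequences that tolerate a displaced query.

The linear lower bound uses a large aspect ratio, which we show is necessary. For polynomial-size forests of Voronoi partition trees, we prove a linear lower bound at nearly the same threshold with aspect ratio two.
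\end{abstract}

\section{Introduction}

Let $X$ be a set of $n\ge2$ points in a metric space with distance $D$. A point $x\in X$ is a \emph{$c$-approximate nearest neighbor} ($c$-ANN) of a query $q$ if $D(q,x)\le c\cdot\min_{y\in X}D(q,y)$. We say that $q$ \emph{prefers} $a$ to $b$ if it is closer to $a$, with ties broken by a fixed ordering. The \emph{aspect ratio} of $X$ is the ratio of its largest and smallest pairwise distances. In $\R^d$ we use the Euclidean distance and assume $d\ge3$.

\begin{definition}[Comparison-Based Search]
A search algorithm is \emph{comparison-based} if it learns about $q$ only by asking which of two points of $X$ it prefers. It knows $X$ and may use randomness, unlimited preprocessing and unlimited memory. It \emph{evaluates} a point if it uses the point in a comparison or outputs it.
\end{definition}

This covers greedy search and beam search on any graph with vertex set $X$, started at a vertex chosen independently of $q$. It also covers \emph{opportunistic greedy search} \cite{CDMMS}, which evaluates the out-neighbors of the current vertex and moves to the preferred one, even if this is a step away from $q$. We run it for a fixed number of evaluations and return the best data point seen.

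Conroy et al.~\cite{CDMMS} proved that every $X\subseteq\R^d$ has a pair of points whose bisector leaves an $\Omega(1/d)$ fraction of $X$ on each side. Recursing, they obtained a graph on which opportunistic greedy search reaches any $q\in X$ in $O(d\log n)$ steps. They asked whether such techniques give guarantees for $q\notin X$, which is the case that matters in applications.

\begin{question}\label{q:1}
For which $c$ can comparison-based search find a $c$-ANN of an arbitrary query in $\R^d$ faster than a linear scan?
\end{question}

For $q\in X$, the only obstacle is a \emph{self-approaching sequence} (SAS): an ordering of points such that each of them ranks all the others in that order. Such a sequence has length at most $8d$ \cite{CDMMS}. For general queries, the corresponding obstacle is the following.

\begin{definition}[Robust SAS]\label{def:rsas}
A sequence of distinct points $(x_1,\ldots,x_m)$ is a \emph{$c$-robust SAS} if for every $k$ there is a query $q_k$ such that
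\begin{enumerate}
\item[(i)] $q_k$ prefers $x_j$ to $x_i$ whenever $i<j$ and $k\notin\{i,j\}$, and
\item[(ii)] $c\cdot D(q_k,x_k)<D(q_k,x_i)$ for all $i\ne k$.
\end{enumerate}
\end{definition}

So $x_k$ is the only valid answer for $q_k$, yet no comparison that avoids $x_k$ reveals this. Requiring $q_k=x_k$ gives back an SAS, up to the treatment of ties.

\begin{question}\label{q:2}
How long can a $c$-robust SAS in $\R^d$ be?
\end{question}

\subsection{Our Contributions}

For both questions the critical value of $c$ is $d^{1/4}$. Below it, no graph and no comparison-based search rule helps. Even \emph{Steiner points}, which are added vertices at arbitrary locations outside $X$, help opportunistic greedy search only if there are many of them.

\begin{theorem}[Linear Lower Bound]\label{thm:lower}
Let $1\le c\le\frac14\big(\frac{d-1}{\ln n}\big)^{1/4}$. There is a set of $n$ points in $\R^d$ on which every comparison-based algorithm that finds a $c$-ANN of each query with probability at least $1/2$ needs $n/2$ evaluations. On the same set, opportunistic greedy search on a (random) graph with $s$ Steiner points needs $n/(2s+2)$ evaluations.
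\end{theorem}

With access to the coordinates of $q$, locality-sensitive hashing gives truly sublinear time for every constant $c>1$, whatever the aspect ratio \cite{HIM}. So the obstacle is specific to comparisons. Slightly above the threshold, sublinear search is possible in the model of \cite{CDMMS}.

\begin{theorem}[Sublinear Search Graphs]\label{thm:graph}
Every set $X$ of $n$ points in $\R^d$ has a random directed graph with vertex set $X$ and out-degree $O(d^2)$ with the following property. For every $q\in\R^d$, with probability at least $0.9$, opportunistic greedy search from any starting vertex finds an $O(d^{1/4}\sqrt{\log n})$-ANN of $q$ within $O(n^{1-\Omega(1/\log d)})$ evaluations.
\end{theorem}

This is $o(n)$ whenever $d=n^{o(1)}$. In that range, Theorems~\ref{thm:lower} and~\ref{thm:graph} answer Question~\ref{q:1} up to a factor $O(\log^{3/4}n)$ in $c$. The graph is built from a balanced Voronoi partition theorem that tolerates displaced queries (Theorem~\ref{thm:partition}).

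\subsubsection{Logarithmic Search and the Exact Threshold}

If a data point may label many vertices, the dependence on $n$ becomes logarithmic.

\begin{definition}[Voronoi Search Tree]
A \emph{Voronoi search tree} is a rooted tree in which each node has a nonempty set of \emph{pivots} from $X$, and each internal node has one child per pivot. A query descends to a leaf by following its preferred pivots, and returns the best pivot of any node on its path. A \emph{forest} is searched by searching each of its trees. The \emph{cost} is the maximum, over queries, of the total number of pivots in the visited nodes.
\end{definition}

\begin{theorem}[Fourth-Root Threshold]\label{thm:threshold}
Every set of $n$ points in $\R^d$ has a binary Voronoi search tree of cost $O(d^3\log n)$ that returns a $27d^{1/4}$-ANN of every query. If $c=o(d^{1/4})$, no comparison-based algorithm finds a $c$-ANN on every dataset with $\poly(d,\log n)$ evaluations.
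\end{theorem}

For smaller $c$, one must pay either exponentially in $d/c^4$ or logarithmically in the aspect ratio, and either payment essentially suffices. We write $\widetilde O(t)$ for $O(t\log^{O(1)}t)$.

\begin{theorem}[Full Trade-off]\label{thm:tradeoff}
Let $c\ge2$. Let $Q$ be the least cost at which every set of at most $n$ points in $\R^d$ with aspect ratio at most $\Delta$ has a Voronoi search tree that always returns a $c$-ANN. Then
\[
\Big\lfloor\min\big\{n,\ \log_4\Delta,\ e^{(d-1)/(256c^4)}\big\}\Big\rfloor\ \le\ Q\ \le\ O(\log n)\cdot\min\big\{\widetilde O(d\log2\Delta),\ d^3\,2^{O(d\log c/c^4)}\big\}.
\]
For $c=1+\eps$ with $0<\eps\le1$, we have $Q\le\widetilde O(d\log(2\Delta/\eps))\cdot\log n$.
\end{theorem}

The upper bounds follow from a reduction valid in every metric space, together with our answer to Question~\ref{q:2}.

\begin{theorem}[Search to Robust SAS Reduction]\label{thm:reduction}
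Let $c\ge1$, and let $L$ be the length of the longest $c$-robust SAS in $X$. Then $X$ has a binary Voronoi search tree of cost $O(L\log^2(2L)\log n)$ that always returns a $c$-ANN.
\end{theorem}

\begin{theorem}[Euclidean Robust SAS Bound]\label{thm:sas}
For $c\ge2$, a $c$-robust SAS in $\R^d$ has length $O(d^{23/8}\log d)\cdot2^{O(d\log c/c^4)}$. For $c\ge27d^{1/4}$, it has length $O(d^{23/8}\log d)$.
\end{theorem}

\subsubsection{Lower Bounds for Indexes of Polynomial Size}

The set in Theorem~\ref{thm:lower} has exponential aspect ratio. By Theorem~\ref{thm:tradeoff}, a huge aspect ratio is needed against indexes of unrestricted size. Against forests of polynomial size, the same threshold appears on nearly equilateral data.

\begin{theorem}[Forest Lower Bound]\label{thm:forest}
For every $K\ge1$ there is $\kappa>0$ such that the following holds for large $n$ and $1\le c\le\kappa d^{1/4}/\log^{5/2}n$. There is a set of $n$ points in $\R^d$ with aspect ratio at most $2$ on which every random forest with at most $n^K$ nodes that returns a $c$-ANN of each query with probability at least $1/2$ has worst-case cost at least $n/5$.
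\end{theorem}

A single small tree, as used in \cite{CDMMS} for $q\in X$, gives no guarantee at all.

\begin{theorem}[Single Tree Lower Bound]\label{thm:tree}
For all integers $B\ge1$ and $m\ge2$ there is a set of $n=Bm$ points in dimension $O(B\log m)$ such that, for any finite $c$, a Voronoi search tree of cost $T$ that always returns a $c$-ANN has at least $(n/T)^B$ leaves.
\end{theorem}

Taking $B=\Theta(d/\log n)$ shows that the tree in Theorem~\ref{thm:threshold} can require size $2^{\Omega(d)}$. That theorem therefore bounds the number of comparisons and does not give a compact index. The graph in Theorem~\ref{thm:graph} is compact but only mildly sublinear. We leave open whether a graph on $X$ can achieve approximation near $d^{1/4}$ in $\poly(d,\log n)$ time.

\subsection{Related Work}

\noindent\textbf{Graph-Based Search.}
Classic guarantees for arbitrary queries depend exponentially on the dimension or the doubling dimension \cite{AM,IX}. Giliberti et al.~\cite{GHSV} remove the dependence on the aspect ratio from such bounds by using an auxiliary data structure. For standard greedy search, lower bounds near $\sqrt n$ hold even for $q\in X$ \cite{DGMMS,DDD}. Indyk and Xu \cite{IX} give hard instances for specific graph constructions, while Theorem~\ref{thm:lower} applies to all graphs. Daliri et al.~\cite{DDD} simulate hashing with $\widetilde O(n^{1+1/(c-1)})$ Steiner points and obtain query time $\widetilde O(dn^{1/(c-1)})$, with a mild dependence on the aspect ratio. Our lower bounds do not cover methods that steer by numerical distances or that choose a starting vertex from the coordinates of $q$.

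\smallskip
\noindent\textbf{Comparison-Based Search.}
Earlier guarantees assume bounded disorder or expansion \cite{GLS,HGL}. Those works also restrict preprocessing to comparisons, which we do not. Jamieson and Nowak \cite{JN} study exact ranking of points with known coordinates, and note that it needs $n-1$ comparisons in the worst case. The sieve in Section~\ref{sec:reduction} and the subset-sum argument in Lemma~\ref{lem:window} are adapted from the inference dimension method of Kane et al.~\cite{KLMZ} and its use for optimization by Cohen-Addad et al.~\cite{CA}. Their geometric bounds need bounded precision or a bounded range of scales. The new issue here is to control the number of scales.

\smallskip
\noindent\textbf{Spherical Codes.}
For that purpose we use a polynomial from the linear programming bound for spherical codes \cite{DGS,KL}, in the spirit of Barg and Nogin \cite{BN}. The bound itself does not apply, since our constraints are ordered and each vector has its own unknown displacement. Lemma~\ref{lem:scales} handles both features.

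\section{Reduction from Search Trees to Robust SASs}\label{sec:reduction}

We repeatedly sort a small sample and discard the points that can no longer be much closer to the query than the whole sample.

Let $T=(t_1,\ldots,t_r)$ be a list of points, possibly with repetitions. A query \emph{respects} $T$ if it prefers $t_j$ to $t_i$ whenever $i<j$ and $t_i\ne t_j$. A point $x$ \emph{survives} $T$ if some query $p$ respects $T$ and has $c\cdot D(p,x)<D(p,t_i)$ for all $i$. No point of $T$ survives $T$. For a multiset $S$, let $S_q$ be $S$ sorted so that $q$ respects it.

\begin{lemma}[Universal Halving Sample]\label{lem:sample}
Every nonempty $C\subseteq X$ has a multiset $S$ of $s=O(L\log2L)$ of its points such that, for every query $q$, at most half of $C$ survives $S_q$.
\end{lemma}

\begin{proof}
Let $r=4L$ and draw $z_1,\ldots,z_s$ independently and uniformly from $C$. For an ordered $r$-tuple $I$ of distinct indices, let $z_I$ be the corresponding list. Call $I$ \emph{misleading} if more than half of $C$ survives $z_I$, but $z_j$ survives $z_I$ for fewer than a quarter of the $j\notin I$. Conditioned on $z_I$, the other draws are independent. By Hoeffding's inequality, $I$ is misleading with probability at most $e^{-(s-r)/8}$. There are at most $s^r$ tuples, so for some $s=O(r\log r)$ there is an outcome $S$ with no misleading tuple. (This is the sample compression argument of \cite{LW}.)

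Fix $q$ and a set $J$ of $r+1$ indices. Consider the $j\in J$ for which $z_j$ survives the other $r$ points, sorted by $q$. These $z_j$ are distinct. Sorted by $q$, they form a $c$-robust SAS, since the queries witnessing survival satisfy Definition~\ref{def:rsas}. So there are at most $L<(r+1)/4$ of them. Averaging over $J$, there is a tuple $I$, sorted by $q$, such that $z_j$ survives $z_I$ for fewer than a quarter of the $j\notin I$. Since $I$ is not misleading, at most half of $C$ survives $z_I$. Every point that survives $S_q$ also survives $z_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Start with $C=X$. In each round, sort the sample of Lemma~\ref{lem:sample} with $O(s\log s)$ comparisons, and replace $C$ by its points that survive $S_q$. After at most $\log_2n+1$ rounds $C$ is empty, so the true nearest neighbor $x$ is discarded in some round. Since $q$ respects $S_q$, some point $z$ of that sample has $D(q,z)\le c\cdot D(q,x)$.

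Each comparison is a node with two pivots. A sample with only one distinct point is a node with one pivot. Every sampled point is then a pivot, so the tree returns a $c$-ANN.
\end{proof}

\section{Bounds on Robust Self-Approaching Sequences}

Let $(x_1,\ldots,x_m)$ be a $c$-robust SAS in $\R^d$ with $c>1$, translated so that $x_m=0$. For $k<m$, Definition~\ref{def:rsas} gives $c\norm{q_k-x_k}<\norm{q_k}$. With the triangle inequality and condition (i), this yields
\begin{equation}\label{eq:basic}
\norm{q_k}\ge\frac{\norm{x_k}}2,\qquad
\norm{q_k-x_k}\le\frac{\norm{x_k}}{c-1},\qquad
\norm{q_k-x_i}\ge\norm{q_k}\ \text{ for } i\ne k.
\end{equation}
As in the polynomial SAS bound of \cite{CDMMS}, we group the points by norm. We bound the size of a group first, and then the number of groups.

\subsection{Upper Bound for Bounded Aspect Ratio}

\begin{lemma}[Points at Comparable Scales]\label{lem:window}
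Let $c\ge1+\eps$ with $0<\eps\le1$. For any $R>0$ and $\Lambda\ge1$, at most $O(d\log(d\Lambda/\eps))$ of the points have norm in $[R/\Lambda,R]$.
\end{lemma}

\begin{proof}
Scale so that $R=1$. List these points in reverse sequence order as $y_1,\ldots,y_t$, and let $y_0=0$. Define $\tilde y_i=(y_i,\norm{y_i}^2)\in\R^{d+1}$ and $g_i=\tilde y_i-\tilde y_{i-1}$, so $\norm{g_i}\le3$.

Fix $k$, let $q$ be the query of $y_k$, and let $\theta=(-2q,1)$. Then $\ip{\theta,\tilde y_i}=\norm{q-y_i}^2-\norm q^2$. By \eqref{eq:basic}, $\norm\theta\le5/\eps$. Condition (i) gives $\ip{\theta,g_i}\ge0$ for $i<k$. Hence for any $\sigma_i\in\{-1,0,1\}$,
\[
\Big\langle\theta,\ g_k+\sum_{i<k}\sigma_ig_i\Big\rangle\le\sum_{i\le k}\ip{\theta,g_i}=\ip{\theta,\tilde y_k}\le-(1-c^{-2})\norm q^2\le-\frac{\eps}{8\Lambda^2}.
\]
Up to sign, the difference between the sums of the $g_i$ over two distinct index sets has the form $g_k+\sum_{i<k}\sigma_ig_i$. So the $2^t$ subset sums are at distance at least $\eps^2/(40\Lambda^2)$ from each other. They lie in a ball of radius $3t$. Comparing volumes gives $2^t\le(1+240t\Lambda^2/\eps^2)^{d+1}$, which implies the claim.
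\end{proof}

\subsection{Bounding the Number of Scales}

The next lemma is the source of the fourth root. Its proof shows that a relative displacement of $1/c$ has the same effect as allowing inner products of order $1/c^2$. Polynomial bounds on spherical codes hold up to inner products of order $1/\sqrt d$.

\begin{lemma}[Points at Separated Scales]\label{lem:scales}
Let $1\le\ell\le d$ be an integer with $c-1\ge26(d/\ell)^{1/4}$. Suppose nonzero $x_1,\ldots,x_m\in\R^d$ and $q_1,\ldots,q_m\in\R^d$ satisfy, for all $k<i$,
\[
\norm{x_k}\ge20\sqrt d\,\norm{x_i},\qquad\norm{q_k-x_k}\le\frac{\norm{x_k}}{c-1},\qquad\norm{q_k-x_i}\ge\norm{q_k}.
\]
Then $m\le2\big(\sqrt{6d}\,\binom{d+\ell}{\ell}\big)^{5/4}$. For $\ell=1$ this is $O(d^{15/8})$.
\end{lemma}

\begin{proof}
Let $\tau=\sqrt{\ell/(6d)}$, $v_k=x_k/\norm{x_k}$ and $e_k=(x_k-q_k)/\norm{x_k}$. The last hypothesis says $\ip{q_k,x_i}\le\norm{x_i}^2/2$. Since $26>16\cdot6^{1/4}$ and $40>16\sqrt6$, for $k<i$ we get
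\begin{equation}\label{eq:onesided}
\norm{e_k}\le\frac{\sqrt\tau}{16},\qquad\ip{v_k,v_i}\le\ip{e_k,v_i}+\frac{\tau}{16}.
\end{equation}

\noindent\textbf{A Nonnegative Kernel.}
Let $G_j$ be the degree-$j$ Gegenbauer polynomial for the sphere in $\R^d$, normalized by $G_j(1)=1$. We use two classical facts \cite{Sch,DGS}. The matrix $(G_j(\ip{v_k,v_i}))_{k,i}$ is positive semidefinite for any unit vectors, and
\[
tG_j(t)=a_jG_{j+1}(t)+b_jG_{j-1}(t),\qquad a_j=\frac{j+d-2}{2j+d-2},\quad b_j=\frac{j}{2j+d-2}.
\]
Let $P=(G_\ell+2\tau G_{\ell-1})/(1+2\tau)$. In $(1+2\tau)(t-\tau)P(t)$, the coefficient of $G_\ell$ is $\tau(2a_{\ell-1}-1)\ge0$. The coefficient of $G_{\ell-1}$ is $b_\ell-\ell/(3d)\ge0$, and the others are clearly nonnegative. So both $P(t)$ and $(t-\tau)P(t)$ give positive semidefinite matrices. By the Schur product theorem, so do $P(t)^2$ and $(t-\tau)P(t)^2$.

We may therefore write $W_{ki}=P(\ip{v_k,v_i})^2=\ip{\phi_k,\phi_i}$ for unit vectors $\phi_k$. For an index set $I$, define
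\[
F(I)=\sum_{k,i\in I}\ip{v_k,v_i}W_{ki}=\Big\|\sum_{i\in I}v_i\otimes\phi_i\Big\|^2,\qquad
H(I)=\sum_{k,i\in I}W_{ki}=\Big\|\sum_{i\in I}\phi_i\Big\|^2.
\]
The matrix $(P(\ip{v_k,v_i}))_{k,i\in I}$ has trace $|I|$, rank at most $N=\binom{d+\ell}\ell$, and squared Frobenius norm $H(I)$. Together with the positivity of $(t-\tau)P(t)^2$, this gives
\begin{equation}\label{eq:FH}
F(I)\ge\tau H(I)\ge\tau|I|^2/N.
\end{equation}

\noindent\textbf{Merging Intervals.}
Suppose every index in $I$ is smaller than every index in $J$. Since $W$ has nonnegative entries,
\[
\Big\|\sum_{k\in I}e_k\otimes\phi_k\Big\|^2=\sum_{k,k'\in I}\ip{e_k,e_{k'}}W_{kk'}\le\frac{\tau H(I)}{256}\le\frac{F(I)}{256}.
\]
Multiply \eqref{eq:onesided} by $W_{ki}$ and sum. By Cauchy--Schwarz and \eqref{eq:FH},
\[
\sum_{k\in I,\,i\in J}\ip{v_k,v_i}W_{ki}
\le\Big\langle\sum_{k\in I}e_k\otimes\phi_k,\sum_{i\in J}v_i\otimes\phi_i\Big\rangle+\frac\tau{16}\sqrt{H(I)H(J)}
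\le\frac18\sqrt{F(I)F(J)}.
\]
Hence $F(I\cup J)\le\frac98(F(I)+F(J))$.

Discarding fewer than half of the points, assume that $m$ is a power of two. Singletons have $F=1$, and $9/8<2^{1/5}$. Repeated merging gives $F(\{1,\ldots,m\})\le m^{6/5}$. By \eqref{eq:FH}, $m^{4/5}\le N/\tau\le\sqrt{6d}\,N$.
\end{proof}

\subsection{The General Bound}

\begin{proof}[Proof of Theorem~\ref{thm:sas}]
Let $\Lambda=20\sqrt d$, and put $x_k$, for $k<m$, in group $j$ if $\norm{x_k}\in[\Lambda^j,\Lambda^{j+1})$. By Lemma~\ref{lem:window}, each group has $O(d\log d)$ points. Choose one point from each nonempty group whose index has a given parity, and sort these points by decreasing norm. It suffices to bound their number.

Suppose $c\ge27$. Let $\lambda=d\,(26/(c-1))^4\le d$ and $\ell=\lceil\lambda\rceil$. By \eqref{eq:basic}, Lemma~\ref{lem:scales} applies. If $\lambda\le1$, which holds when $c\ge27d^{1/4}$, it gives $O(d^{15/8})$. Otherwise $\lambda\le\ell\le2\lambda$, and the claim follows from
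\[
\binom{d+\ell}\ell\le(2ed/\lambda)^{2\lambda}=2^{O(d\log c/c^4)}.
\]

Suppose $2\le c<27$, and let $x_k,x_i$ be chosen points with $\norm{x_k}>\norm{x_i}$. The angle between $q_k$ and $x_k$ is at most $30^\circ$. By \eqref{eq:basic}, the cosine of the angle between $q_k$ and $x_i$ is at most $\norm{x_i}/\norm{x_k}<1/2$. So the chosen directions are at least $30^\circ$ apart, and a volume bound leaves at most $5^d$ of them.
\end{proof}

Theorems~\ref{thm:reduction} and~\ref{thm:sas} give the upper bound in Theorem~\ref{thm:threshold} and the bound in Theorem~\ref{thm:tradeoff} that is independent of $\Delta$. The bounds that depend on $\Delta$ follow from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:window} with $\Lambda=\Delta$.

\section{Sublinear Search Graphs Under Opportunistic Greedy Search}

A balanced bisector may pass very close to most of the data, and then a tiny displacement sends a query to the wrong side. We therefore ask only for two subsets on which the outcome is reliable. The remaining points will be searched separately.

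A \emph{test} is a set $P$ of at least two pivots, one of which is distinguished. It sends $q$ to side $0$ if $q$ prefers the distinguished pivot to all the others, and to side $1$ otherwise.

\begin{theorem}[Robust Balanced Partition]\label{thm:partition}
For every sufficiently large absolute constant $C_0$, the following holds with $\alpha=d^{-C_0}$. Let $c\ge27d^{1/4}$, let $Y\subseteq\R^d$ have $N\ge2/\alpha$ points, and for each $x\in Y$ let $\nu_x$ be a finitely supported distribution on $\R^d$. There are a test $P\subseteq Y$ with $O(d^2)$ pivots and disjoint sets $Y_0,Y_1\subseteq Y$ of size at least $\alpha N$ such that, for $j\in\{0,1\}$ and every $x\in Y_j$,
\[
\Pr_{q\sim\nu_x}\Big[\,q\text{ is not sent to side }j,\ \text{ and }\ \norm{q-p}>c\norm{q-x}\text{ for all }p\in P\,\Big]=O(\sqrt d/c^2).
\]
\end{theorem}

We call a query in this event \emph{misrouted}. The second condition is harmless: if it fails and $x$ is the nearest neighbor, then a pivot is already a $c$-ANN. By the triangle inequality, a misrouted query satisfies
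\begin{equation}\label{eq:misrouted}
\norm{q-x}\le\norm{x-p}/(c-1)\qquad\text{for all }p\in P.
\end{equation}

\subsection{Robust Partitions at a Single Scale}

We describe the displacement of the queries near $x$ by a positive semidefinite matrix $N_x$, and write $|w|_x=\sqrt{w^\top N_xw}$. The next lemma says that in a large separated set, the points cannot all agree on the winner of every comparison, even up to their displacements.

\begin{lemma}[No Approximate Consensus]\label{lem:consensus}
There are an absolute constant $\kappa>0$ and an integer $m=d^{O(1)}$ for which the following is impossible. A set of $m$ points in the unit ball of $\R^d$ has pairwise distances at least $1/16$, each point $x$ has $\tr N_x\le\kappa/\sqrt d$, and some tournament on the set satisfies
\[
\norm{x-b}^2-\norm{x-a}^2\le|a-b|_x\qquad\text{for all distinct }x,a,b\text{ with }a\to b.
\]
\end{lemma}

\begin{proof}
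Suppose such a set exists, and write $f_x(a)=\norm{x-a}^2\in[0,4]$. We will choose a large integer constant $M$ and a small $\kappa\le1$. Hidden constants depend on neither.

Consider a subset $S$ that is partitioned into blocks of a common size $s\ge8d/\kappa$. For $a$ in a block $Q$, let $\bar a$ be the centroid of $Q$. Let $\mu_x^Q$ be the mean of $f_x$ on $Q$. Taking $x\in S$, $Q$ and $a\in Q$ uniformly at random, define
\[
V=\E\big(f_x(a)-\mu_x^Q\big)^2,\qquad\Gamma=\E\,(a-\bar a)(a-\bar a)^\top.
\]
We show that $V=\Omega(1/d)$ always, and that refining the blocks halves $V$.

\smallskip
\noindent\textbf{The Variance Dominates the Noise.}
Let $\bar x$ and $\Sigma$ be the centroid and covariance of $S$, so $\Sigma\succeq\Gamma$. The quantity $f_x(a)-\mu_x^Q$ equals $-2\ip{x-\bar x,a-\bar a}$ plus a term independent of $x$. Hence $V\ge4\tr(\Sigma\Gamma)\ge4\norm\Gamma_F^2$. The points are separated, so $\tr\Gamma=\Omega(1)$ and $\norm\Gamma_F=\Omega(1/\sqrt d)$. Therefore
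\begin{equation}\label{eq:Vlower}
V=\Omega(1/d)\qquad\text{and}\qquad\norm\Gamma_{\mathrm{op}}=O(\sqrt d\,V).
\end{equation}
Define $n_x(a)=|a-\bar a|_x$ for $a\ne x$, and $n_x(x)=4$. For every $x\in S$ and every arc $a\to b$ within a block,
\begin{equation}\label{eq:arc}
f_x(b)-f_x(a)\le n_x(a)+n_x(b).
\end{equation}
By \eqref{eq:Vlower},
\begin{equation}\label{eq:noise}
\E\,n_x(a)^2\le\frac{\kappa}{\sqrt d}\norm\Gamma_{\mathrm{op}}+\frac{16}{|S|}=O(\kappa V).
\end{equation}

\noindent\textbf{Trimming a Block.}
Assume $2M$ divides $s$. Fix a block $Q$, write $\mu_x=\mu_x^Q$, and define $w_x\ge0$, $W$ and $\xi$ by
\[
w_x^2=\E_{a\in Q}\big(|f_x(a)-\mu_x|+n_x(a)\big)^2,\qquad W=\E_xw_x^2,\qquad\xi(a)=\E_x[w_xn_x(a)].
\]
Any $u$ vertices of a tournament have average out-degree at least $(u-1)/2$. So at most $s/8+1$ points have fewer than $s/16$ out-neighbors in $Q$, and likewise for in-neighbors. Keep exactly $s/2$ points that have at least $s/16$ neighbors of each kind.

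For a kept point $a$ and any $x$, some out-neighbor $b$ has $|f_x(b)-\mu_x|+n_x(b)\le4w_x$, and so does some in-neighbor. Applying \eqref{eq:arc} to these two arcs gives
\begin{equation}\label{eq:bounded}
|f_x(a)-\mu_x|\le4w_x+n_x(a).
\end{equation}

\noindent\textbf{Splitting a Block.}
Let $\psi(a)=\E_x[w_x(f_x(a)-\mu_x)]$, and let $\psi'(a)$ be $\psi(a)$ clipped to $[-4W,4W]$. By \eqref{eq:bounded}, $|\psi(a)-\psi'(a)|\le\xi(a)$ for kept points. Sort the kept points by $\psi'$ and cut them into $M$ new blocks of equal size. The oscillations of $\psi'$ on these blocks sum to at most $8W$.

Take kept points $a\to b$. Put $\delta_x=|f_x(a)-f_x(b)|$ and $n_x=n_x(a)+n_x(b)$. By \eqref{eq:bounded}, $\delta_x^2\le8w_x\delta_x+n_x\delta_x$, so $\delta_x^2\le16w_x\delta_x+n_x^2$. By \eqref{eq:arc}, $\delta_x\le f_x(a)-f_x(b)+2n_x$. Together,
\begin{equation}\label{eq:pair}
\E_x\delta_x^2\le16|\psi'(a)-\psi'(b)|+48\big(\xi(a)+\xi(b)\big)+\E_xn_x^2.
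\end{equation}
This bound is symmetric in $a,b$, so it holds for all pairs of kept points in $Q$.

Do this in every block, and let $V'$ be the new value of $V$. It is half the average of $\delta_x^2$ over kept $x$ and pairs $a,b$ in a common new block. Restricting a variable to the kept half at most doubles the average of a nonnegative quantity. So \eqref{eq:pair} gives
\[
V'=O\big(\E_QW/M+\E\,\xi(a)+\E\,n_x(a)^2\big).
\]
By \eqref{eq:noise}, $\E_QW=O(V)$, and then $\E\,\xi(a)=O(\sqrt\kappa\,V)$ by Cauchy--Schwarz. Thus $V'=O(1/M+\sqrt\kappa)\,V\le V/2$ for suitable $M$ and $\kappa$.

Start from a single block of size $m=(2M)^h\lceil8d/\kappa\rceil$, for which $V\le4$, and refine $h$ times. For a suitable $h=O(\log d)$ this contradicts \eqref{eq:Vlower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}

Among closed balls centered at points of $Y$ that contain at least $\alpha N$ points of $Y$, take one of smallest radius $\rho>0$. Translate its center to $0$.

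\smallskip
\noindent\textbf{Case 1: Two Separated Clusters.}
Suppose some $y\in Y$ with $\norm y\ge8\rho$ has at least $\alpha N$ points within distance $\norm y/8$. Take $P=\{0,y\}$ with $0$ distinguished, and let $Y_0,Y_1$ be the points in the two balls. By \eqref{eq:misrouted}, a misrouted query would lie within $\norm y/4$ of the correct pivot, and so would prefer it. Hence no query is misrouted.

\smallskip
Assume from now on that Case 1 fails. Divide $Y$ into \emph{rings}: the points of norm less than $8\rho$, and for $j\ge3$ the points with norm in $[2^j\rho,2^{j+1}\rho)$. If $y$ is in a ring of outer radius $R$, then fewer than $\alpha N$ points lie within $R/16$ of $y$. For the innermost ring this follows from the minimality of $\rho$, and for the others from the failure of Case 1. Let $m,\kappa$ be as in Lemma~\ref{lem:consensus}.

\smallskip
\noindent\textbf{Case 2: A Heavy Ring.}
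Suppose a ring $A$ has at least $2m^3\alpha N$ points, and scale its outer radius to $1$. Let $\eps=16\sqrt d/(\kappa(c-1)^2)$. For $x\in A$ define
\[
N_x=\frac4\eps\,\E_{q\sim\nu_x}\Big[(q-x)(q-x)^\top\,\mathbf 1\big[\norm{q-x}\le2/(c-1)\big]\Big],
\]
so that $\tr N_x\le\kappa/\sqrt d$. For distinct $a,b\in A$, let
\[
S(a,b)=\big\{x\in A:\ \norm{x-b}^2-\norm{x-a}^2>|a-b|_x\big\}.
\]
Replacing $x$ by $q$ changes $\norm{x-b}^2-\norm{x-a}^2$ by $2\ip{q-x,a-b}$. Consider the test $\{a,b\}$ with $a$ distinguished, $Y_0=S(a,b)$ and $Y_1=S(b,a)$. By \eqref{eq:misrouted} and Markov's inequality, it misroutes with probability at most $\eps=O(\sqrt d/c^2)$.

It remains to find a pair for which both sets have size at least $\alpha N$. If there is none, orient each pair as $a\to b$ with $|S(a,b)|<\alpha N$, as in \cite{CDMMS}. Draw $m$ points independently and uniformly from $A$. Two given draws are within distance $1/16$ with probability less than $1/(2m^3)$. Three given draws $x,a,b$ have $a\to b$ and $x\in S(a,b)$ with probability less than $1/(2m^3)$. By a union bound, some outcome avoids all these events. This contradicts Lemma~\ref{lem:consensus}.

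\smallskip
\noindent\textbf{Case 3: All Rings Are Light.}
Let $\Lambda=20\sqrt d$ and $r_0=\rho$. We choose pivots $b_1,b_2,\ldots$ greedily and write $r_t=\norm{b_t}$. Given $b_1,\ldots,b_t$, call $x$ \emph{caught} if every $q$ with $\norm{q-x}\le\norm x/(c-1)$ is strictly closer to some $b_i$ than to $0$. While some point of $Y$ with norm at least $\Lambda r_t$ is not caught, let $b_{t+1}$ be such a point of smallest norm.

Each pivot comes with a query showing that it was not caught. In reverse order, the pivots and these queries satisfy Lemma~\ref{lem:scales} with $\ell=1$. So the process stops after $O(d^2)$ steps.

The points with norm less than $\Lambda\rho$, or in some interval $[r_t,\Lambda r_t)$, lie in $O(d^2\log d)$ rings. Each ring has fewer than $2m^3\alpha N$ points, so for large $C_0$ there are fewer than $N/2$ such points. Let $Y_1$ consist of all other points. For $x\in Y_1$, take the largest $t$ with $r_t\le\norm x$. Then $\norm x\ge\Lambda r_t$, so $x$ is caught by the greedy rule.

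Let $P=\{0,b_1,b_2,\ldots\}$ with $0$ distinguished, and let $Y_0$ be the points of norm at most $\rho$. By \eqref{eq:misrouted}, no query is misrouted for $x\in Y_1$. For $x\in Y_0$, a misrouted query would have norm at most $2\rho$, so it would prefer $0$ to every $b_i$. Again no query is misrouted. \qed

\subsection{The Search Graph}

We search one of the two reliable sides and then the remainder. As in Willard's partition tree \cite{Wil}, skipping a small part at every level gives a sublinear bound.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $c=Cd^{1/4}\sqrt{\log_2n}$ for a large constant $C$. There are finitely many graphs on $X$, so the queries fall into finitely many classes according to the graphs on which they succeed. By the minimax theorem, it suffices to fix a finitely supported query distribution $\nu$ and build one graph that succeeds with probability $0.9$ under $\nu$. Let $\nu_x$ be $\nu$ conditioned on $x$ being the preferred point of $X$, and arbitrary if that event has probability zero. Take $C_0$ large enough that $\alpha\le2^{-10}$ and that tests have at most $1/\alpha$ pivots. Let $\beta=\alpha/2$.

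\smallskip
\noindent\textbf{Construction.}
Given $Y\subseteq X$ of size $N\ge1$ and an \emph{exit set} $E$, we assign out-neighborhoods to the points of $Y$ and return an \emph{entry set}. If $N\le\alpha^{-3}$, arrange $Y$ in a path whose last vertex points to all of $E$, and return its first vertex.

Otherwise apply Theorem~\ref{thm:partition}. Remove $P$ from $Y_0$ and $Y_1$, and shrink both to size $\lfloor\beta N\rfloor$. Let $Y_2=Y\setminus(P\cup Y_0\cup Y_1)$, so $|Y_2|\le(1-2\beta)N$. Recurse on $Y_2$ with exit set $E$, obtaining an entry set $E_2$. Recurse on $Y_0$ and $Y_1$ with exit set $E_2$, obtaining $E_0$ and $E_1$. Give the distinguished pivot out-neighborhood $E_0$ and the other pivots out-neighborhood $E_1$. Return $P$.

Apply this to $X\setminus\{x_0\}$ with exit set $\{x_0\}$, for an arbitrary $x_0$, and let $x_0$ point to the resulting entry set. All out-degrees are $O(d^2)$.

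\smallskip
\noindent\textbf{Running Time.}
Define $\theta$ by $\beta^{-\theta}=3/2$. Then $\theta=\Theta(1/\log d)$ and $\theta\le1/8$. We claim that any pass through $Y$ makes at most $4N^{1-\theta}$ evaluations of points of $Y$. For $N\le\alpha^{-3}$ this holds because $N^\theta\le(3/2)^3<4$. For larger $N$, induction bounds the number by
\[
\frac1\alpha+4N^{1-\theta}\big(\beta^{1-\theta}+(1-2\beta)^{1-\theta}\big)
\le\frac1\alpha+4N^{1-\theta}\Big(1-\frac\beta4\Big)\le4N^{1-\theta}.
\]
The last step uses $\beta N^{1-\theta}\ge\alpha^{-13/8}/2\ge1/\alpha$. From any starting vertex, the search completes a partial pass, reaches $x_0$, and makes a full pass. This takes $O(n^{1-\theta})$ evaluations.

\smallskip
\noindent\textbf{Success Probability.}
Let $q\sim\nu_x$, and follow the recursive sets containing $x$ during the full pass. If $x$ is $x_0$, is a pivot of the current set, or lies on its base path, then $x$ is evaluated. If $x\in Y_2$, the search always enters $Y_2$. If $x\in Y_0\cup Y_1$, the search enters the correct side or evaluates a $c$-ANN, unless $q$ is misrouted. This last case shrinks the set by a factor of at least $1/\beta$, so it occurs at most $\log_2n$ times. The failure probability is $O(\sqrt d\log n/c^2)\le0.1$.
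\end{proof}

\section{Lower Bounds Below the Fourth Root}

We use two standard families of nearly orthogonal vectors, constructed in Appendix~\ref{app:codes}.

\begin{lemma}[Nearly Orthogonal Vectors]\label{lem:codes}
Let $0<\beta<1$. There are $m$ unit vectors in $\R^k$ with pairwise inner products in $[-\beta,\beta]$ if (a) $m\le e^{\beta^2k/4}$, or (b) $m\le p^{\beta p}$ for a prime $p\le\sqrt k$.
\end{lemma}

\subsection{Exponentially Long Robust SASs}

\begin{lemma}[Robust SASs Are Hard]\label{lem:hard}
Let $X$ consist of the points of a $c$-robust SAS of length $m$, and let $k$ be uniformly random. A comparison-based algorithm with at most $T$ evaluations succeeds on $q_k$ with probability at most $T/m$. Opportunistic greedy search with $s$ Steiner points and at most $T$ evaluations succeeds with probability at most $(s+1)T/m$.
\end{lemma}

\begin{proof}
Fix all randomness other than $k$. Consider the default run, in which the later point wins each comparison. The run on $q_k$ agrees with it until $x_k$ is evaluated, and $x_k$ is the only valid answer. So success requires $x_k$ to be among the first $T$ points evaluated in the default run.

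For the second claim, call the starting vertex and the Steiner points \emph{origins}. The default walk from an origin always moves to the out-neighbor in $X$ that is latest in the sequence. Consider the last origin visited before $x_k$ is first evaluated. From there until that evaluation, the search on $q_k$ follows the default walk. So $x_k$ is among the first $T$ points evaluated on one of $s+1$ fixed walks.
\end{proof}

The next construction borrows the geometric scaling used in \cite{CDMMS} for $\ell_p$ norms with $p\ne2$. In Euclidean space their construction fails, because few vectors can have pairwise negative inner products. Displacing the queries in one shared coordinate removes this obstacle.

\begin{lemma}[Robust SASs from Codes]\label{lem:construction}
Let $c\ge1$. If $\R^{d-1}$ contains unit vectors $w_1,\ldots,w_m$ with $|\ip{w_i,w_j}|\le1/(8c^2)$ for $i\ne j$, then $\R^d$ contains a $c$-robust SAS of length $m$ and aspect ratio at most $4^m$.
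\end{lemma}

\begin{proof}
Let $\delta=1/(2c)$, $x_i=4^{-i}(w_i,\delta)$ and $q_k=4^{-k}(w_k,-\delta)$. For $i\ne k$,
\[
\norm{q_k-x_i}^2=\norm{q_k}^2+16^{-i}(1+\delta^2)+4^{-k-i}\gamma_{ki},\qquad\gamma_{ki}=2\big(\delta^2-\ip{w_k,w_i}\big)\in[\delta^2,3\delta^2].
\]
The last two terms are positive and strictly decreasing over $i\ne k$, which gives (i). Also $c\norm{q_k-x_k}=4^{-k}<\norm{q_k}<\norm{q_k-x_i}$, which gives (ii). All pairwise distances lie between $3\cdot4^{-m}\sqrt{1+\delta^2}$ and $\frac12\sqrt{1+\delta^2}$.
\end{proof}

By Lemma~\ref{lem:codes}(a), we can take any $m\le e^{(d-1)/(256c^4)}$. With Lemma~\ref{lem:hard}, this proves Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:tradeoff}.

For the lower bound in Theorem~\ref{thm:threshold}, apply Lemma~\ref{lem:codes}(b) with a prime $p\le\sqrt{d-1}$ of order $\sqrt d$ and $n=m=\lfloor p^{p/(8c^2)}\rfloor$. Then $\log n=O(d)$. If $c=o(d^{1/4})$, the required $n/2$ evaluations are $d^{\omega(1)}$.

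\subsection{Forests on Data with Constant Aspect Ratio}

Here a few coordinates of the query are replaced by noise, which dominates almost every comparison. Many comparisons could learn the noise and cancel it. We show that a node reached with probability $1/\poly(n)$ cannot.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $t=\lceil2(K+2)\log_2n\rceil$, $\eta=1/(30t^2)$ and $\delta=1/(4c)$. Hidden constants depend on $K$. By Lemma~\ref{lem:codes}(a), there are unit vectors $z_1,\ldots,z_n\in\R^k$ with $k=\Theta(\log^5n)$ and pairwise inner products at most $1/(16t^2)$ in absolute value. For small $\kappa$, the hypothesis forces $d\ge2k$. So there are unit vectors $y_1,\ldots,y_n\in\R^{d-k}$ with pairwise inner products at most $\beta=O(\sqrt{\log n/d})\le1/2$ in absolute value. The points $x_a=(y_a,\delta z_a)$ have equal norms and aspect ratio at most $\sqrt3$.

Let $g\in\R^k$ be a standard Gaussian vector, with law $\gamma$. Define
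\[
q_i=(y_i,\ \delta g/\sqrt k)\quad(1\le i\le n),\qquad q_0=(0,\ \delta g/\sqrt k).
\]
With probability $1-o(1)$, $\norm g\le2\sqrt k$. In that case $q_i$ is within $3\delta$ of $x_i$ and at distance at least $1$ from the other points, so $x_i$ is its only $c$-ANN.

The query $q_0$ prefers points with larger score $\ip{g,z_a}$. On the points other than $x_i$, the query $q_i$ uses the same scores, each perturbed by at most $\beta\sqrt k/\delta^2=O(c^2\log^3n/\sqrt d)$. This is at most $\eta$ for small $\kappa$.

Fix a forest of cost at most $T$, and a node $v$ that some query reaches. The choices made at the strict ancestors of $v$ force preferences between their pivots. Let $\succ$ be the partial order they generate, where $a\succ b$ means that $x_a$ is preferred. Define
\[
R_v=\{g:\ \ip{g,z_a-z_b}\ge-2\eta\text{ whenever }a\succ b\}.
\]
If $q_i$ reaches $v$ and $x_i$ is not a pivot of a strict ancestor, then $g\in R_v$. Let $p_v$ be the probability that $q_0$ reaches $v$. We claim that
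\begin{equation}\label{eq:cell}
\gamma(R_v)\le2p_v+2^{-t/2}.
\end{equation}

\noindent\textbf{Case 1: There Are $t$ Disjoint Pairs $a_j\succ b_j$.}
The Gaussian vector $(\ip{g,z_{a_j}-z_{b_j}})_{j\le t}$ has covariance eigenvalues in $[1.9,2.1]$, by Gershgorin's theorem. Its density is at most $(2.1/1.9)^{t/2}$ times that of $N(0,2.1I)$. Hence $\gamma(R_v)\le(2.1/1.9)^{t/2}(1/2+\eta)^t\le2^{-t/2}$.

\smallskip
\noindent\textbf{Case 2: There Are No Such Pairs.}
A maximal family of disjoint comparable pairs covers a set $U$ of fewer than $2t$ indices, and the indices outside $U$ form an antichain. Let $U^+$ consist of the elements of $U$ that lie above some element of this antichain. It is closed upwards. Assign heights $h_a=0$ outside $U$, heights $1,\ldots,|U^+|$ on $U^+$, and heights $-|U\setminus U^+|,\ldots,-1$ on $U\setminus U^+$, following a linear extension in both parts. Then $h_a\ge h_b+1$ whenever $a\succ b$.

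Let $H=\sum_ah_az_a$. Since $\sum_a|h_a|\le4t^2$, we have $|\ip{H,z_a}-h_a|\le1/4$ for every $a$. So $\ip{H,z_a-z_b}\ge1/2$ whenever $a\succ b$, and $\norm H^2\le4t^2(2t+1/4)\le9t^3$.

Put $w=5\eta H$, so $\norm w\le1/(2\sqrt t)$. If $g\in R_v+w$, then $\ip{g,z_a-z_b}>0$ whenever $a\succ b$, and $q_0$ reaches $v$. Moreover $\Pr[\ip{g,w}>1/2]\le e^{-t/2}$. Therefore
\[
p_v\ge\gamma(R_v+w)=\int_{R_v}e^{-\ip{g,w}-\norm w^2/2}\,d\gamma(g)\ge e^{-5/8}\big(\gamma(R_v)-e^{-t/2}\big).
\]
Since $e^{5/8}<2$, this proves \eqref{eq:cell}.

\smallskip
Let $P_v$ be the pivot set of $v$. The sum $\sum_v|P_v|p_v$ is the expected cost on $q_0$, so it is at most $T$. For uniformly random $i$, consider the first node in each tree at which $q_i$ meets $x_i$. By \eqref{eq:cell}, the probability that $x_i$ is evaluated is at most
\[
\frac1n\sum_v|P_v|\,\gamma(R_v)\le\frac{2T}n+n^K2^{-t/2}\le\frac{2T}n+n^{-2}.
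\]
Averaging over the random forest gives $1/2\le2T/n+o(1)$, so $T\ge n/5$.
\end{proof}

\subsection{Single Trees}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We use orthogonal copies of a code at different scales, as in the $k$-center example of \cite{CDMMS}. By Lemma~\ref{lem:codes}(a), there is a set $U$ of $m$ unit vectors in dimension $O(\log m)$ with pairwise inner products in $[-1/4,1/4]$. Let $u^{(b)}$ be the copy of $u$ in the $b$th of $B$ orthogonal subspaces. The data points are $x_{b,u}=4^{-b}u^{(b)}$.

Fix $(u_1,\ldots,u_B)\in U^B$ and $0<\eta<4^{-B-1}/(c\sqrt B)$. For $0\le k\le B$, let $q_k=\sum_b\eta_bu_b^{(b)}$, where $\eta_b=4^{-b}$ if $b=k$ and $\eta_b=\eta$ otherwise. Unless $(b,u)=(k,u_k)$,
\[
\norm{q_k-x_{b,u}}^2-\norm{q_k}^2=16^{-b}\big(1-2\cdot4^b\eta_b\ip{u_b,u}\big)\in16^{-b}\cdot[1/2,3/2].
\]
So for $k\ge1$, the queries $q_k$ and $q_0$ rank all points other than $x_{k,u_k}$ identically: first by $b$, and then by $\ip{u_b,u}$. These points are at distance more than $4^{-B}$ from $q_k$, while $x_{k,u_k}$ is within $\eta\sqrt B$. Thus $x_{k,u_k}$ is the only $c$-ANN of $q_k$.

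It follows that $x_{k,u_k}$ is a pivot on the path of $q_0$ for every $k\ge1$, since otherwise $q_k$ would follow the same path and fail. A path with $T_b$ pivots in subspace $b$ serves at most $\prod_bT_b\le(T/B)^B$ tuples. There are $m^B$ tuples, so there are at least $(n/T)^B$ leaves.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AM} S.~Arya and D.~M.~Mount. Approximate nearest neighbor queries in fixed dimensions. SODA, 1993.
\bibitem{BN} A.~Barg and D.~Nogin. Spectral approach to linear programming bounds on codes. \emph{Problems of Information Transmission} 42(2), 2006.
\bibitem{CA} V.~Cohen-Addad et al. Combinatorial optimization using comparison oracles. arXiv:2511.15142, 2025.
\bibitem{CDMMS} J.~Conroy, M.~Daneshvaramoli, C.~Musco, C.~Musco, and J.~Spalding-Jamieson. Balanced Voronoi partitions, self-approaching sequences, and applications to efficiently navigable graphs. arXiv:2611.32667, 2026.
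\bibitem{DDD} M.~Daliri, M.~Daneshvaramoli, P.~Dutta, E.~Liberty, C.~Musco, C.~Musco, and T.~Suel. On worst-case guarantees for graph-based nearest-neighbor search. arXiv:2610.38133, 2026.
\bibitem{DGS} P.~Delsarte, J.-M.~Goethals, and J.~J.~Seidel. Spherical codes and designs. \emph{Geometriae Dedicata} 6, 1977.
\bibitem{DGMMS} H.~Diwan, J.~Gou, C.~Musco, C.~Musco, and T.~Suel. Navigable graphs for high-dimensional nearest neighbor search: constructions and limits. NeurIPS, 2024.
\bibitem{GHSV} J.~Giliberti, S.~Har-Peled, J.~Sauer, and A.~Vakilian. Graph-based nearest-neighbor search without the spread. arXiv:2602.06633, 2026.
\bibitem{GLS} N.~Goyal, Y.~Lifshits, and H.~Sch\"utze. Disorder inequality: a combinatorial approach to nearest neighbor search. WSDM, 2008.
\bibitem{HGL} S.~Haghiri, D.~Ghoshdastidar, and U.~von Luxburg. Comparison-based nearest neighbor search. AISTATS, 2017.
\bibitem{HIM} S.~Har-Peled, P.~Indyk, and R.~Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. \emph{Theory of Computing} 8, 2012.
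\bibitem{IX} P.~Indyk and H.~Xu. Worst-case performance of popular approximate nearest neighbor search implementations: guarantees and limitations. NeurIPS, 2023.
\bibitem{JN} K.~Jamieson and R.~Nowak. Active ranking using pairwise comparisons. NeurIPS, 2011.
\bibitem{KL} G.~A.~Kabatiansky and V.~I.~Levenshtein. Bounds for packings on a sphere and in space. \emph{Problems of Information Transmission} 14(1), 1978.
\bibitem{KLMZ} D.~Kane, S.~Lovett, S.~Moran, and J.~Zhang. Active classification with comparison queries. FOCS, 2017.
\bibitem{LW} N.~Littlestone and M.~Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences} 49, 1994.
\bibitem{Sch} I.~J.~Schoenberg. Positive definite functions on spheres. \emph{Duke Mathematical Journal} 9, 1942.
\bibitem{Wil} D.~E.~Willard. Polygon retrieval. \emph{SIAM Journal on Computing} 11, 1982.
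\end{thebibliography}

\appendix

\section{Constructions of Nearly Orthogonal Vectors}\label{app:codes}

\begin{proof}[Proof of Lemma~\ref{lem:codes}]
(a) Draw $m$ vectors uniformly from $\{\pm1/\sqrt k\}^k$. By Hoeffding's inequality, a given pair has inner product outside $[-\beta,\beta]$ with probability at most $2e^{-\beta^2k/2}$. So some pair fails with probability at most $m(m-1)e^{-\beta^2k/2}<1$.

(b) We use the polynomial designs of \cite{NW}. For each polynomial over $\mathbb F_p$ of degree at most $\lfloor\beta p\rfloor$, take the indicator vector of its graph in $\mathbb F_p^2$, divided by $\sqrt p$. Two distinct polynomials agree on at most $\beta p$ inputs. This gives $p^{\lfloor\beta p\rfloor+1}\ge p^{\beta p}$ unit vectors in dimension $p^2\le k$, with pairwise inner products in $[0,\beta]$.
\end{proof}

\end{document}
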